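\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\par\hfill{\bf Q.\,E.\,D.}\par}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}
\title{On the automorphism groups of bounded domains\\
with one singular boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\parskip 1.5mm

\section{Introduction}

The biholomorphic automorphisms of a bounded domain $D\subset\C^d$ form,
by a theorem of H.~Cartan, a Lie group $Aut(D)$. Here and below a Lie group
is real and has at most countably many components. It may be discrete.
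We ask which Lie groups arise in this way, and how the answer depends on
the boundary of $D$. If the boundary is as good as possible, the list
is very short (Wong \cite{Wo}, Rosay \cite{Ro}).

\begin{Th}\label{WR}
If a bounded domain $D$ is strictly pseudoconvex at every boundary point,
then $Aut(D)$ is compact or $D$ is biholomorphic to the ball.
\end{Th}

In this paper the hypothesis is dropped at a single point.

\begin{Def}
A bounded domain $D\subset\C^d$, $d>1$, is {\bf strictly pseudoconvex
outside a point} if near each of its boundary points, with at most one
exception, it has a real analytic strictly plurisubharmonic defining
function with non-zero differential.
\end{Def}

The following examples describe the earlier work on the problem.

{\bf Example 1.} Every compact Lie group is the automorphism group of a
bounded strictly pseudoconvex domain. This is due to Bedford and Dadok
\cite{BD} and to Saerens and Zame \cite{SZ}.

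{\bf Example 2.} Tumanov and Shabat \cite{TS} realized the connected
{\em linear} Lie groups by bounded domains. In \cite{ST} they returned to
the question for general groups and settled it for certain non-linear ones.
Winkelmann \cite{Wi} and Kan \cite{Ka} realized all connected Lie groups by
hyperbolic Stein manifolds. These are tubes around a totally real
submanifold, and they come with no embedding as domains in $\C^d$.

{\bf Example 3.} Fu, Isaev and Krantz \cite{FIK} found a bounded
non-pseudoconvex domain in $\C^2$, real analytic except at one boundary point,
which has a non-compact group and is not equivalent to a Reinhardt domain.
So one singular point already permits new behaviour.

For domains given by polynomial inequalities there are restrictions on
the group. To state them we use the Nash category.

\begin{Def}
A {\bf Nash map} is a real analytic map with semi-algebraic graph.
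An {\bf affine Nash group} is a semi-algebraic analytic submanifold
of some $\R^m$ with a group structure whose operations are Nash maps.
For a semi-algebraic domain $D$, the group of those automorphisms which are
Nash maps is denoted by $Aut_a(D)$.
\end{Def}

{\bf Example 4.} Real algebraic groups, their open subgroups and the finite
coverings of these are affine Nash groups. This includes non-linear groups
such as the double covering of $SL_n(\R)$. The group $\Z$ and the universal
covering of $SL_2(\R)$ have no Nash structure, because a discrete
semi-algebraic set is finite.

Our starting point is the main theorem of Zaitsev \cite{Z}.

\begin{Th}\label{Zai}
Let $D\subset\C^d$, $d>1$, be a bounded semi-algebraic domain with a smooth
Levi-non-degenerate boundary point. Then $Aut_a(D)$ is an affine Nash group
with Nash action on $D$. For $x\in D$, the map $f\mapsto(f(x),df_x)$ is a
Nash isomorphism of $Aut_a(D)$ onto its image.
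\end{Th}

We prove two results. The first solves the realization problem for all
Lie groups, with the smallest exceptional set that Theorem~\ref{WR} allows.

\begin{Th}\label{main}
For every Lie group $G$ there is a bounded domain of holomorphy
$D\subset\C^d$, strictly pseudoconvex outside a point, with $Aut(D)\cong G$.
The dimension $d$ depends only on $\dim G$.
\end{Th}

The second determines the groups of the semi-algebraic domains in this class.
In particular, it is the converse of Theorem~\ref{Zai}.

\begin{Th}\label{nash}
A Lie group $G$ is the automorphism group of a bounded semi-algebraic domain
which is strictly pseudoconvex outside a point if and only if $G$ admits the
structure of an affine Nash group. More precisely:
\begin{enumerate}
\item for every such domain $Aut(D)=Aut_a(D)$, and this is an affine Nash
group;
\item every affine Nash group is Nash isomorphic to $Aut(D)$ for such a
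domain, which can be taken to be a domain of holomorphy.
\end{enumerate}
\end{Th}

Statement~1 is a short consequence of known theorems. The new part is
statement~2. The exceptional point can also be sent to infinity.

\begin{Cor}\label{cor}
For every Lie group $G$ there is a domain $\Omega\subset\C^d$, biholomorphic
to a bounded one, whose whole boundary is a connected real analytic strictly
pseudoconvex hypersurface, such that both $Aut(\Omega)$ and the group of CR
automorphisms of $\partial\Omega$ are isomorphic to $G$.
If $G$ is an affine Nash group, $\Omega$ can be chosen semi-algebraic.
\end{Cor}

\begin{Rem}
By Theorem~\ref{WR}, the exceptional point cannot be avoided unless $G$ is
compact or is the group of a ball. By Theorem~\ref{main}, all countable groups
occur in one fixed $\C^d$. Thus the finiteness of the number of components,
which follows from Theorem~\ref{Zai}, can be destroyed by a single boundary
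point near which $D$ is not semi-algebraic.
\end{Rem}

\begin{Rem}
We make no attempt to minimize $d$, and in Theorem~\ref{nash} it is not
claimed to depend only on $\dim G$. Nor do we study the non-algebraic
automorphisms that more degenerate semi-algebraic domains may have.
\end{Rem}

\section{Nash groups and boundary extension}

We collect the results that will be quoted. For the elementary properties of
semi-algebraic sets and Nash maps see \cite{BCR}. One of them will be used
several times: if a finite group acts freely by Nash maps on a Nash
submanifold of $\R^m$, then the quotient is again a Nash submanifold of a
Euclidean space. (Embed the manifold equivariantly in a representation and
apply generators of the ring of invariants.)

\begin{Th}[Hrushovski--Pillay \cite{HP}; see also \cite{FS}]\label{HP}
A connected affine Nash group has a Nash homomorphism with finite kernel onto
the identity component of $H(\R)$, for some connected real algebraic group $H$.
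\end{Th}

By Grauert \cite{Gr}, a real analytic manifold has a proper analytic embedding
in a Euclidean space, and smooth functions or sections of analytic vector
bundles can be approximated by analytic ones in the fine $C^k$ topology.

We need three theorems on holomorphic maps in $\C^d$, $d>1$.

\begin{Th}[Forstneri\v c--Rosay \cite{FR}]\label{FR}
Let $f\colon D\to D'$ be a proper holomorphic map of bounded domains. Let
$\partial D$ be smooth near $x$, and let $D$ carry a continuous negative
plurisubharmonic function which is $\ge-{\rm dist}(\cdot,\partial D)$ near $x$.
If the cluster set of $f$ at $x$ contains a strictly pseudoconvex point of
$\partial D'$, then $f$ extends continuously to a neighborhood of $x$ in
$\bar D$.
\end{Th}

\begin{Th}[Diederich--Pinchuk \cite{DP}]\label{DP}
A continuous CR map between real analytic hypersurfaces of finite type in
$\C^d$, in particular strictly pseudoconvex ones, extends holomorphically to a
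neighborhood of the source.
\end{Th}

\begin{Th}[Webster \cite{We}]\label{We}
A local biholomorphism between Levi-non-degenerate real algebraic
hypersurfaces in $\C^d$ is algebraic.
\end{Th}

\begin{Prop}\label{ext}
Let $D$ be strictly pseudoconvex outside a point $p$, and let $f\in Aut(D)$.
Near some point of $\partial D\setminus\{p\}$, the map $f$ extends to a local
biholomorphism which takes $\partial D$ into $\partial D\setminus\{p\}$.
\end{Prop}

{\bf Proof.} If $f$ tended to $p$ along an open piece of the boundary, it would
be constant. Hence there is $x\in\partial D\setminus\{p\}$ at which $f$ has a
cluster value different from $p$. Let $\rho$ be a strictly plurisubharmonic
defining function near a small closed ball about $x$. Let $\chi\ge0$ be smooth,
zero near $x$ and positive on the boundary of the ball. For small $a>0$ and then
small $b>0$, the function $\max(\rho-a\chi,-b)$ extends by $-b$ to a negative
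plurisubharmonic function on $D$. A positive multiple of it satisfies the
condition of Theorem~\ref{FR}. By Theorems~\ref{FR} and \ref{DP}, $f$ extends
holomorphically across $x$. Its Jacobian is not identically zero, so it is
non-zero at some boundary points near $x$.\QED

\section{An outline of the proof}

There are two steps. The first produces a complex manifold with a
$G$-action, embedded as an open set in $\C^d$ so that all of its
infinity collapses to the origin.

\begin{Def}\label{tube}
Let $G$ act freely, properly and analytically on a connected real analytic
manifold $N$, and isometrically on a Euclidean analytic vector bundle of rank
at least $2$ over $N$. Let $W=\{|\eta|<\eps\}$ be the bundle of balls, with an
analytic complex structure of dimension $d\ge\dim G+2$. We call $W$ a
{\bf tube} for $G$ if:
\begin{enumerate}
\item $G$ acts holomorphically with totally real orbits, and
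$\varphi=|\eta|^2$ is strictly plurisubharmonic;
\item there is an injective holomorphic map
$E\colon W\to\{z\in\C^d\mid z_d\ne0\}$ such that $E(w)\to0$ uniformly as the
base point of $w$ tends to infinity in $N$.
\end{enumerate}
It is a {\bf Nash tube} if all these data are Nash, $N/G$ is compact, and
there is an invariant Nash map $\pi\colon W\to\R^q$ which induces an injective
immersion of $W/G$.
\end{Def}

Tubes satisfying condition~1 are the starting point of \cite{Wi,Ka} as well.
The difficulty is the equidimensional embedding in condition~2. An unbounded
embedding of controlled growth is enough, because of the following
observation.

\begin{Lemma}\label{inv}
Let $W_0$ be a bundle of balls of radius $\eps<1$ and of complex dimension
$d-1\ge\dim G+1$ which satisfies condition~1. Let $J\colon W_0\to\C^{d-1}$ be
injective and holomorphic. Let $h$ be a holomorphic function without zeros
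such that $|h|(1+|J|)\to0$ at infinity in $N$. Then
$$W=\{(w,v_0)\in W_0\times\C\mid \varphi(w)+|v_0|^2<\eps^2\},\qquad
E=(1+v_0)\,h\cdot(J,1),$$
with $G$ acting trivially on $v_0$, is a tube.
\end{Lemma}

{\bf Proof.} The ratios $E_j/E_d$ determine $J(w)$, hence $w$. Then $E_d$
determines $v_0$. The other properties are immediate.\QED

We construct a tube for every Lie group in section~\ref{gen}, and a Nash tube
for every affine Nash group in section~\ref{alg}.

In the second step (sections~\ref{bd} and \ref{end}) we perturb a level set of
$\varphi$ so that its germs at points of different orbits become inequivalent.
Then only the elements of $G$ remain as automorphisms. The count of jets used
here goes back to Poincar\'e, and arguments of this kind appear in
\cite{BSW,SZ}.

\section{Tubes for arbitrary Lie groups}\label{gen}

\begin{Prop}\label{T1}
Every Lie group $G$ has a tube whose dimension depends only on $r=\dim G$.
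\end{Prop}

\subsection{A uniform frame}

\begin{Lemma}\label{frame}
There is a connected analytic manifold $N$ of dimension $n=2r+2$, with a free
proper $G$-action and an invariant analytic frame $X_1,\dots,X_n$, which has
the following property. Every $x\in N$ is the center of an analytic chart
$\kappa_x\colon\{\xi\in\R^n\mid|\xi|<1\}\to N$ in which the matrix of the frame
extends holomorphically to the complex unit ball. This matrix and its inverse
are bounded there by a constant depending only on $n$.
\end{Lemma}

{\bf Proof.} Let $B=\C\setminus\Z$, let $\tilde B$ be its universal covering,
and let $\Gamma=\pi_1(B)$, a free group of countable rank. Choose a
homomorphism $\Gamma\to G$ whose image meets all components of $G$. Put
$$N=(G\times\tilde B\times\g)/\Gamma,\qquad
\gamma(g,b,a)=(g\gamma^{-1},\gamma b,{\rm Ad}(\gamma)a).$$
This manifold is connected, and $G$ acts freely and properly on it from the
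left. The bundle $TN/G$ is the pull-back of $TB\oplus\mathcal E\oplus\mathcal E$,
where $\mathcal E$ is the flat bundle with fibre $\g$. It is orientable, and
$N/G$ is homotopy equivalent to a graph. So it is trivial, and $N$ has an
invariant analytic frame $Y_1,\dots,Y_n$.

Let $t\ge0$ be a proper analytic function on $N/G$. After multiplying the frame
by $(1+\sum(Y_it)^2)^{-1/2}$ we have $|dt|\le1$. Put
$\lambda_x(\xi)=\exp(\sum\xi_iY_i)x$. The sets $\{t\le s\}$ are compact modulo
$G$. Hence there is a continuous function $R>0$ on $\R$ such that $\lambda_x$ is
a chart on $|\xi|<R(t(x))$, and both $t$ and the matrix of the $Y_i$ extend to
the complex ball of this radius. We may assume that on this ball $|dt|\le2$ and
the matrix differs from the identity by at most $1/2$.

It remains to rescale the frame analytically. Let $\Phi$ map the domain
$\{|{\rm Im}\,\zeta|<R({\rm Re}\,\zeta)\}$ conformally onto the strip
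$\{|{\rm Im}\,\zeta|<1\}$, with $\Phi(0)=0$ and $\Phi'(0)>0$. By symmetry
$\Phi$ is real on $\R$. Let $\varrho(s)\le R(s)$ be the distance from $s\in\R$
to the boundary of the first domain. By Koebe's theorems,
$$1/48\le\varrho(s)\,|\Phi'(\zeta)|\le48
\qquad\hbox{for }|\zeta-s|\le\varrho(s)/2.$$
Thus $X_i=Y_i/\Phi'(t)$ and
$\kappa_x(\xi)=\lambda_x(\varrho(t(x))\xi/4)$ have the required property.\QED

Give $N$ the metric in which the $X_i$ are orthonormal. It is complete and has
bounded curvature. Small balls of a fixed radius have volumes bounded above and
below, and volumes grow at most exponentially. In the rest of this section,
``uniform'' means independent of the point of $N$.

\subsection{Holomorphic functions on the tube}

Let $T_\eps=\{\xi\in TN\mid|\xi|<\eps\}$, which the frame identifies with
$N\times\{y\in\R^n\mid|y|<\eps\}$. We give it the adapted complex structure
\cite{GS,LS}. Holomorphic coordinates are obtained by writing the geodesic
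$s\mapsto\exp(s\xi)$ in a chart $\kappa_x$ and continuing it to $s=i$.
By Lemma~\ref{frame}, this is possible for one $\eps>0$ at all points, with
uniform bounds for all derivatives.

The group $G$ acts holomorphically on $T_\eps$. For small $\eps$ the function
$|y|^2$ is strictly plurisubharmonic and the manifolds $N\times\{y\}$, which
contain the orbits, are totally real. Indeed, both statements hold uniformly
along $y=0$. We shall decrease $\eps$ finitely many times.

Fix $o\in N$. For $z\in T_\eps$ let $\underline z\in N$ be the base point, and
put $\ell(z)={\rm dist}(\underline z,o)$.

As in Nelson's construction of analytic vectors \cite{Ne}, we make functions
analytic by the heat semigroup $H_\tau$ of $N$. For $0<\tau\le1$ we use three
standard facts.
\begin{enumerate}
\item[(H1)] If $f$ is Lipschitz, then $|H_\tau f-f|\le C\sqrt\tau\,{\rm Lip}(f)$.
\item[(H2)] If $f$ has bounded derivatives up to order $3$, then
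$dH_\tau f\to df$ uniformly as $\tau\to0$.
\item[(H3)] Let $w$ solve the heat equation on
$\kappa_x(\{|\xi|<1\})\times(0,\tau]$. Then $w(\cdot,\tau)$ extends
holomorphically to a complex ball $|\xi|<c$ and is bounded there by
$C\sup|w|$. The constants $c,C$ depend on $\tau$ but not on $x$ or $w$.
\end{enumerate}
The first two hold on complete manifolds with Ricci curvature bounded below
(see \cite{Hs}). The third is interior analyticity in the space variables for
parabolic equations with uniformly analytic coefficients \cite{Fr}.

Apply (H1) to $f={\rm dist}(\cdot,o)$, and (H3) to $H_\tau f-f(x)$ near each
$x$. We obtain a holomorphic function $L$ on $T_\eps$ with
\begin{equation}\label{L}
|L(z)-\ell(z)|\le C_0 .
\end{equation}

\begin{Lemma}\label{etale}
There are a number $m$ depending only on $n$, numbers $\eps,\delta\in(0,1)$, and
a bounded holomorphic map
$$\iota\colon T_\eps\times\{v\in\C^m\mid|v|<\eps\}\to\C^{m+n}$$
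such that $\iota(z,v)=\iota(z',v')$ and
${\rm dist}(\underline z,\underline z')<\delta$ imply $(z,v)=(z',v')$.
\end{Lemma}

{\bf Proof.} Choose a separated set of points $\alpha\in N$ such that the sets
$\kappa_\alpha(\{|\xi|<1/4\})$ cover $N$. The separation constant may be taken
to depend only on $n$. Divide the points into classes, whose number depends only
on $n$, so that in each class the sets $\kappa_\alpha(\{|\xi|\le1/2\})$ are
disjoint. Let $\theta$ be a cut-off function supported in $|\xi|\le1/2$ and
equal to $1$ on $|\xi|\le1/4$. For each class, take the sum of the maps
$(\theta(\xi)\xi)\circ\kappa_\alpha^{-1}$.

Together these sums form a bounded map $u_0\colon N\to\R^m$ with bounded
derivatives and $|du_0(\xi)|\ge c|\xi|$. By (H2), $u=H_\tau u_0$ satisfies a
similar lower bound for small $\tau$. By (H3), $u$ and the $m\times n$ matrix
$U=(X_1u,\dots,X_nu)$ extend to bounded holomorphic maps on some $T_\eps$. Put
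$$\iota(z,v)=\bigl(u(z)+v,\;U(z)^Tv\bigr).$$
At a point $(x,0)$ with $x\in N$, the differential is
$(a,b)\mapsto(Ua+b,U^Tb)$. There $U$ is real and $U^TU$ is uniformly positive
definite, so the inverse of the differential is uniformly bounded. By Cauchy's
estimates, $\iota$ is injective on a coordinate ball of uniform radius about
$(x,0)$. Now take $\delta$ and $\eps$ small compared with this radius.\QED

It remains to separate distant points. The separation need not be uniform, but
it must not decay faster than exponentially. We get this from a quantitative
form of Whitney's general position argument.

\begin{Lemma}\label{sep}
Let $l=2n+1$. After decreasing $\eps$, there are a bounded holomorphic map
$F\colon T_\eps\to\C^l$ and constants $c_1,A_1>0$ such that, for every integer
$j\ge1$,
\begin{equation}\label{F}
|F(z)-F(z')|\ge c_1e^{-A_1j}\qquad\hbox{if }\
\ell(z),\ell(z')\le j,\ \ {\rm dist}(\underline z,\underline z')\ge\delta .
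\end{equation}
\end{Lemma}

{\bf Proof.} Take a maximal $\delta/4$-separated set of points $\alpha\in N$.
Let $0\le\beta_\alpha\le1$ be uniformly Lipschitz functions, equal to $1$ within
distance $\delta/4$ of $\alpha$ and to $0$ beyond distance $\delta/2$. By (H1),
for one small $\tau$ all the functions $k_\alpha=H_\tau\beta_\alpha$ differ from
$\beta_\alpha$ by at most $1/8$. By (H3), after decreasing $\eps$ they are
holomorphic, uniformly bounded and uniformly Lipschitz on $T_\eps$, and
$$|k_\alpha(z)-\beta_\alpha(\underline z)|\le1/4 .$$
So for every pair as in (\ref{F}) there is $\alpha$ with
\begin{equation}\label{k}
\ell(\alpha)\le j+1,\qquad |k_\alpha(z)-k_\alpha(z')|\ge1/2 .
\end{equation}

Choose $A$ with $\sum_\alpha e^{-A\ell(\alpha)}<\infty$. Let $a_\alpha$ be
independent random vectors, uniformly distributed in the unit ball of $\C^l$,
and put
$$F=\sum_\alpha e^{-A\ell(\alpha)}k_\alpha\,a_\alpha .$$
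This map is holomorphic, with bounds for $|F|$ and for its Lipschitz constant
which do not depend on the $a_\alpha$.

Let $0<\sigma<1$. Fix a pair $(z,z')$ as in (\ref{F}) and condition on all the
random vectors except the one singled out in (\ref{k}). This shows that
$|F(z)-F(z')|<2\sigma$ has probability at most $(C\sigma e^{Aj})^{2l}$.

The pairs range over a manifold of real dimension $4n$, and volumes grow at most
exponentially. Hence the pairs in (\ref{F}) can be divided into at most
$Ce^{Cj}\sigma^{-4n}$ sets, on each of which $F(z)-F(z')$ varies by less than
$\sigma$, whatever the $a_\alpha$. Since $2l-4n=2$, the probability that
$|F(z)-F(z')|<\sigma$ for some such pair is at most $C'e^{C'j}\sigma^2$.

Take $\sigma=c_1e^{-A_1j}$ with $A_1=C'$ and $c_1$ small. The sum of these
probabilities over $j$ is then less than $1$, so some choice of the $a_\alpha$
satisfies (\ref{F}) for all $j$.\QED

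\subsection{The embedding}

{\bf Proof of Proposition~\ref{T1}.} Let
$$W_0=\{(z,v,w)\in T_\eps\times\C^m\times\C^{l+1}\mid
|y|^2+|v|^2+|w|^2<\eps^2\},$$
with $G$ acting on $z$ only. Condition~1 of Definition~\ref{tube} holds. Put
$b=c_2e^{-A_1L}$, where $c_2>0$ is small, and
$$J(z,v,w)=\bigl(\iota(z,v),\;(F(z),L(z))+b(z)w\bigr)\in\C^{m+n}\times\C^{l+1}.$$
The source and the target have the same dimension.

Suppose that $J(z,v,w)=J(z',v',w')$. We may assume $|b|\le1$. The last component
and (\ref{L}) give $|\ell(z)-\ell(z')|\le2C_0+2$. Let $j$ be the least integer
greater than $\ell(z)$ and $\ell(z')$. Then
$$|F(z)-F(z')|\le|b(z)|+|b(z')|\le Cc_2e^{-A_1j},$$
with $C$ independent of $c_2$. If $Cc_2<c_1$, Lemma~\ref{sep} gives
${\rm dist}(\underline z,\underline z')<\delta$. By Lemma~\ref{etale},
$(z,v)=(z',v')$. Since $b$ has no zeros, $w=w'$. So $J$ is injective.

Finally $|J|\le C(1+\ell)$, and Lemma~\ref{inv} applies with $h=e^{-L}$. The
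dimension is $d=n+m+l+2$.\QED

\section{Nash tubes}\label{alg}

Heat kernels are of no use in the Nash category. Here the embedding comes
instead from a cocompact solvable subgroup.

\begin{Prop}\label{T2}
Every affine Nash group $G$ has a Nash tube.
\end{Prop}

\subsection{The base manifold}

Since $G$ has finitely many components, a maximal compact subgroup meets all of
them. A compact Lie group has a finite subgroup which meets all its components
(\cite{HM}, Chapter~6). So $G=G^0\Gamma$ with $\Gamma$ finite.

Give $\g$ a $\Gamma$-invariant scalar product. Choose an orthogonal
representation $V'$ of $\Gamma$ such that $V=\g\oplus V'$ is faithful, has
determinant $1$, and has dimension at least $2$. Let $\Sigma$ be the unit sphere
in $V'\oplus\R^2$, and put
$$Q=SO(V)\times\Sigma,\qquad N=(G\times Q)/\Gamma,\qquad
\gamma(g,q)=(g\gamma^{-1},\gamma q).$$
Here $\Gamma$ acts on $SO(V)$ by left translations, so it acts freely on $Q$.
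Thus $N$ is a connected affine Nash manifold with a free proper Nash action of
$G$. The quotient $N/G=Q/\Gamma$ is compact, and $\dim N>\dim G$.

The bundle $TN\oplus\R$ corresponds to the $\Gamma$-bundle over $Q$ with fibre
$\mathfrak{so}(V)\oplus V\oplus\R^2$, where $\Gamma$ acts only on $V$. This is
equivariantly trivial, because the representation $V$ extends to $SO(V)$. So $N$
is stably parallelizable.

\begin{Lemma}\label{slice}
There are a closed Nash subgroup $S\subset G$ and a compact Nash submanifold
$M\subset N$ with the following properties.
\begin{enumerate}
\item $S$ is the identity component of ${\bf S}(\R)$ for a real linear algebraic
group ${\bf S}$, which as a real variety is isomorphic to
$\mathbb G_m^a\times\mathbb A^b$.
\item The map $S\times M\to N$, $(s,x)\mapsto sx$, is a Nash diffeomorphism.
\end{enumerate}
\end{Lemma}

{\bf Proof.} Apply Theorem~\ref{HP} to $G^0$. By Chevalley's theorem, $H$ is an
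extension of an abelian variety by a connected linear group $H'$. Let
${\bf S}\subset H'$ be the semidirect product of a maximal split torus and the
unipotent radical of a minimal real parabolic subgroup containing it. The Levi
and Iwasawa decompositions show that $S={\bf S}(\R)^0$ is cocompact in
$H'(\R)$, hence in $H(\R)$. Since $S\cong\R_+^a\times\R^b$ is simply connected,
it lifts isomorphically to a closed cocompact Nash subgroup of $G$.

The principal bundle $N\to S\backslash N$ has compact base and contractible
fibre. So there is a smooth equivariant map $s_0\colon N\to S\subset\R^{a+b}$.
Its fibre $M_0$ over the identity is compact, and it is a section of the bundle.
Approximate $s_0$ in the $C^1$ topology near $M_0$ by a polynomial map. The part
$M$ of the corresponding fibre near $M_0$ is a compact Nash submanifold and is
$C^1$-close to $M_0$. Hence it is a section too.\QED

The normal bundle of $M$ in $N$ is trivial, so $M$ is stably parallelizable.
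For large $m$ we therefore have $M\subset\R^m$ with trivial normal bundle.
Approximate a normal frame by polynomial maps $\nu_1,\dots,\nu_k$. For a small
ball $B\subset\R^k$, the map $(x,v)\mapsto x+\sum v_i\nu_i(x)$ is a Nash
diffeomorphism of $M\times B$ onto an open set $O\subset\R^m$. We identify
$$Z:=N\times B=S\times O\subset\R^{a+b+m}.$$
The group $G$ acts on $Z$ through $N$. The action of its subgroup $S$ extends to
a free proper holomorphic action, by left translations, on the open set
$$Z^{\C}={\bf S}(\C)\times\C^m\subset\C^{a+b+m}.$$

\subsection{Extension to a complex neighborhood}

We need a Nash substitute for the exponential map. This is a $G$-equivariant
Nash map $e$ from a neighborhood of the zero section of $TZ$ to $Z$, such that
on each $T_xZ$ it sends $0$ to $x$ and has the identity as its differential
at $0$.

It is enough to construct $e$ on the factors $G$, $Q$ and $B$, compatibly with
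$\Gamma$. On $B$ use addition. On $Q$ use addition in the ambient orthogonal
representation, followed by the nearest point projection. On $G$ take a Nash
chart at the identity with values in $\g$ and with identity differential, and
average it under conjugation by $\Gamma$. If $\beta$ is the local inverse of the
result, put $e(g\xi)=g\beta(\xi)$ for $\xi\in\g$.

The same three factors give an invariant Nash metric on $Z$. Let
$$W_0=\{\xi\in T_{(x,v)}Z\mid\varphi:=|\xi|^2+|v|^2<\eps^2\},$$
a bundle of balls over $N$. Define
$$J\colon W_0\to Z^{\C},\qquad J(\xi)=e(i\xi),$$
by holomorphic continuation along the fibres of $TZ$. For small $\eps$ this is
possible over the compact set $M$, and then everywhere by $S$-equivariance. The
map $J$ is analytic and algebraic, so it is Nash.

Along $N$, the map $J$ is the inclusion and its differential is invertible. The
induced map $S\backslash W_0\to S\backslash Z^{\C}$ is thus injective on the
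compact set $S\backslash N$ and is a local diffeomorphism there. So it is an open
embedding for small $\eps$. As $S$ acts freely, $J$ is an open embedding as well.
We give $W_0$ the induced complex structure.

Let $g\in G$, and let $\tilde g$ be the holomorphic extension of
$g\colon Z\to Z$ near a point of $N$. From $g\circ e=e\circ g_*$ we get
$\tilde g\circ J=J\circ g_*$ near this point. So $g_*$ is holomorphic on an open
subset of $W_0$. Since it is real analytic and $W_0$ is connected, it is
holomorphic everywhere.

Along $N$, the real Hessian of $\varphi$ is positive semi-definite and its kernel
is the totally real space $TN$. Hence the Levi form of $\varphi$ is positive
there. The orbits contained in $N$ are totally real. Because $N/G$ is compact,
both properties hold on all of $W_0$ for small $\eps$.

{\bf Proof of Proposition~\ref{T2}.} We have checked condition~1 of
Definition~\ref{tube}, and it remains to find the function $h$ of
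Lemma~\ref{inv}. Realize ${\bf S}$ as a closed real algebraic subgroup of some
$SL_j$ and put $P(s)={\rm tr}(s^Ts)$. This is a regular function on
${\bf S}(\C)$. On $S$ it equals the square of the Hilbert--Schmidt norm $\|s\|$,
which is a proper function.

Every point of $J(W_0)$ has the form $(sc,z)$. Here $s\in S$ is the first
component of the base point in $N=S\times M$, the point $z\in\C^m$ is bounded,
and $c\in{\bf S}(\C)$ is as close to the identity as we wish if $\eps$ is small.
Therefore
$$\bigl|P(sc)-\|s\|^2\bigr|\le\|s\|^2/2 .$$
The $a+b$ coordinates on ${\bf S}(\C)$ are polynomials in the matrix entries, so
$|J|\le C\|s\|^\nu$ for some integer $\nu\ge1$. The Nash function
$h=P(sc)^{-\nu}$ satisfies $|h|(1+|J|)\le C\|s\|^{-\nu}$, and Lemma~\ref{inv}
gives a tube $W$.

All the data are Nash. Finally, $W/G$ is an open subset of
$(\g\times TQ\times\R^{2k}\times\C)/\Gamma$, so polynomial invariants provide the
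map $\pi$.\QED

\section{The choice of the boundary}\label{bd}

Let $W$ be a tube of dimension $d$ for $G$, and let $r=\dim G$. We need an
invariant analytic map $\pi\colon W\to\R^q$ which induces an injective immersion
of $W/G$ and has the following property.

\begin{quote}
$(*)$ The map $\pi$ and its derivative in the radial direction of the fibres are
bounded, and $\partial\pi$ and $\partial\bar\partial\pi$ are bounded in the
metric given by the Levi form of $\varphi$.
\end{quote}

For a Nash tube, the given Nash map $\pi$ satisfies $(*)$ after we decrease
$\eps$, by compactness of $N/G$. In general, let $\pi_0$ be an analytic embedding
of $W/G$ and put $\pi=(\chi\pi_0,\chi)$ with $\chi>0$. Condition $(*)$ holds if
$\chi=\sum c_j\theta_j$, where $\{\theta_j\}$ is a locally finite partition of
unity with compact supports and the $c_j>0$ are small enough. It still holds for
a fine $C^2$ analytic approximation of $\chi$.

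For a real polynomial $p$ on $\R^q$ put
$$\psi_p=\varphi+p\circ\pi-\eps^2/4,\qquad
\Omega_p=\{\psi_p<0\},\qquad M_p=\{\psi_p=0\}.$$
Fix a bound for the degree of $p$ and let its coefficients be small. By $(*)$,
the function $\psi_p$ is strictly plurisubharmonic. It is negative for
$|\eta|\le\eps/4$, positive for $|\eta|\ge3\eps/4$, and has positive radial
derivative in between. So $\Omega_p$ is a connected invariant domain, $M_p$ is a
connected analytic strictly pseudoconvex hypersurface, and $\Omega_p\cup M_p$ is
proper over $N$.

\begin{Prop}\label{generic}
There are arbitrarily small $p$ of a fixed degree with the following property.
If the germs $(M_p,x)$ and $(M_p,x')$ are biholomorphically equivalent, then
$x'\in Gx$.
\end{Prop}

{\bf Proof.} The hypersurface $M_p/G\subset W/G$ has dimension
$\mu=2d-r-1\ge d+1$. Let $\mathcal H$ be the manifold of $k$-jets of
hypersurfaces in $W/G$. It is a bundle over $W/G$ whose fibres have dimension
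$h_k$, while the $k$-jets of local biholomorphisms between two given points of
$W$ form a manifold of real dimension $g_k$, where
$$h_k=\binom{\mu+k}{k}-1,\qquad g_k=2d\left(\binom{d+k}{k}-1\right).$$
Since $\mu>d$, we can fix $k$ with $h_k-g_k>2\mu$.

Let $\mathcal R\subset\mathcal H\times\mathcal H$ be the set of pairs of jets
whose preimages in $W$ are carried to one another by the $k$-jet of a local
biholomorphism. Cover $W/G$ by countably many local sections of $W\to W/G$. By
invariance, the biholomorphism may be assumed to join points of two such
sections. The second jet of a pair in $\mathcal R$ is then a smooth function of
three things: the first jet, the base point of the second, and the jet of the
biholomorphism. Namely, lift the first jet to $W$, apply the biholomorphism, and
intersect with the second section. (The intersection is transversal, because the
image jet is tangent to the orbit.) Thus $\mathcal R$ lies in a countable union
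of smooth images of manifolds of dimension
$$\dim\mathcal H+(\mu+1)+g_k=2\dim\mathcal H-(h_k-g_k).$$

Let $\mathcal P$ be a small ball about $0$ in the space of polynomials of degree
at most $2k+1$, and put
$$\mathcal Z=\{(y,y',p)\mid p\in\mathcal P,\ \ y,y'\in M_p/G,\ \ y\ne y'\}.$$
This is a manifold of dimension $\dim\mathcal P+2\mu$. Polynomials of degree
$2k+1$ take arbitrary $k$-jets at any two distinct points of $\R^q$, and $\pi$ is
an injective immersion of $W/G$. Hence the map
$\mathcal Z\to\mathcal H\times\mathcal H$, which assigns the jets of $M_p/G$ at
$y$ and $y'$, is a submersion. The preimage of $\mathcal R$ therefore has
Hausdorff dimension at most
$$\dim\mathcal P+2\mu-(h_k-g_k)<\dim\mathcal P .$$
Its projection to $\mathcal P$ has measure zero, and every $p$ outside this
projection has the required property.\QED

From now on $p$ is as in Proposition~\ref{generic}.

\begin{Lemma}\label{rigid}
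Let $f$ be a biholomorphism between open subsets of $W$ which maps a connected
open piece $M'$ of $M_p$ into $M_p$. Then $f$ coincides near $M'$ with an element
of $G$.
\end{Lemma}

{\bf Proof.} By Proposition~\ref{generic}, $f(x)=\gamma(x)x$ for $x\in M'$, with
$\gamma(x)\in G$. The map $\gamma$ is smooth, because the action is free and
proper. For $\xi$ in the complex tangent space $T^c_xM'$, consider
$$df_x(\xi)-\gamma(x)_*\xi .$$
This vector depends complex linearly on $\xi$. It is also the tangent vector to
the orbit of $f(x)$ which corresponds to $d\gamma_x(\xi)$. Since the orbit is
totally real, the vector is zero. So $d\gamma$ vanishes on $T^cM'$.

By strict pseudoconvexity, sections of $T^cM'$ and their brackets span $TM'$.
Hence $\gamma$ is constant. Two holomorphic maps which agree on a real
hypersurface agree near it.\QED

\section{The automorphism group}\label{end}

Put $D=E(\Omega_p)$. The map $E$ is an open embedding, the set
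$\Omega_p\cup M_p$ is proper over $N$, and $E\to0$ at infinity. Hence $D$ is a
bounded domain and
$$\partial D\setminus\{0\}=E(M_p).$$
Near this hypersurface, $\psi_p\circ E^{-1}$ is an analytic strictly
plurisubharmonic defining function. So $D$ is strictly pseudoconvex outside the
origin. The function
$$-\log(-\psi_p\circ E^{-1})-\log|z_d|$$
is a plurisubharmonic exhaustion of $D$, which is therefore a domain of
holomorphy. The group $G$ acts freely on $D$ through $E$.

{\bf Proof of Theorem~\ref{main}.} Use the tube of Proposition~\ref{T1}, and let
$f\in Aut(D)$. By Proposition~\ref{ext}, $f$ extends near some point of $E(M_p)$
to a local biholomorphism preserving this hypersurface. By Lemma~\ref{rigid}, it
agrees there with an element of $G$, and so it agrees with it on all of $D$. Thus
$G\to Aut(D)$ is a continuous bijective homomorphism of second countable Lie
groups, hence an isomorphism.\QED

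{\bf Proof of Theorem~\ref{nash}.} For statement~1, let $D$ be semi-algebraic and
strictly pseudoconvex outside a point, and let $f\in Aut(D)$. Outside a nowhere
dense subset, $\partial D$ coincides locally with a non-singular real algebraic
hypersurface. By Proposition~\ref{ext} and Theorem~\ref{We}, $f$ is algebraic
near a boundary point, and therefore on $D$. So $Aut(D)=Aut_a(D)$, and
Theorem~\ref{Zai} applies.

For statement~2, use the Nash tube of Proposition~\ref{T2}. Then $\psi_p$ and $E$
are Nash, so $D$ is semi-algebraic and the action $G\times D\to D$ is Nash.
Exactly as above, $Aut(D)=G$. For $x\in D$, the map $g\mapsto(g(x),dg_x)$ is a
Nash embedding of $G$, because the action is free and proper. By
Theorem~\ref{Zai}, the Nash structure of $Aut(D)$ is therefore the given
structure of $G$.\QED

{\bf Proof of Corollary~\ref{cor}.} Let $\Omega$ be the image of $D$ under
$$z\mapsto(z_1/z_d,\dots,z_{d-1}/z_d,1/z_d).$$
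This map is biholomorphic on $\{z_d\ne0\}$ and tends to infinity as $z\to0$. So
$\partial\Omega$ is the image of $M_p$, and $Aut(\Omega)\cong G$. By
Theorem~\ref{DP}, a CR automorphism of $M_p$ and its inverse extend
holomorphically. As $M_p$ is connected, Lemma~\ref{rigid} shows that the
automorphism belongs to $G$. In the Nash case $\Omega$ is semi-algebraic together
with $D$.\QED

\end{document}
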